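# Exact steady state of a run and tumble particle with a finite tumble time in a harmonic trap, in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve for the steady state of a harmonically trapped run and tumble particle that pauses at each tumble, in any dimension $d\ge2$ and for any tumble time distribution with finite mean. A generalized Stieltjes transform of the position obeys a renewal equation, whose solution gives the density as an explicit series with a factorial error bound. For exponential tumble times in 2D, the solution is a single Gauss hypergeometric function, and the distribution and all its moments follow in closed form. We prove the scaling law of high moments, previously known only numerically, and determine the singularities of the density at the boundary and at the center. We also show that exchanging the run and tumble rates rescales the position by an independent beta variable.

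## I. Introduction

Self-propelled particles in a trap settle into steady states that are not of Boltzmann form [1]. The run and tumble particle (RTP), which models swimming bacteria [2], is among the simplest examples. It moves in straight runs, separated by tumbles in which it picks a new direction.

For instantaneous tumbles, the harmonic trap is now understood. The steady state is a beta distribution in 1D [3] and in 2D [4]. Recently Guéneau, Majumdar and Schehr [5] solved every dimension. They identified the position with the mean of a Dirichlet process, whose distribution was found by Cifarelli and Regazzini [6].

Real tumbles take time, and during them the trap pulls the particle inward. The position is then no longer a Dirichlet mean, so the solution of [5] does not apply. Basu *et al.* [7] solved the 1D problem with equal run and tumble rates. Sun, Ye and Podgornik [8] solved it for arbitrary rates, and gave a recursion for the moments in any dimension. In 2D and 3D they estimated the density by quadrature, and inferred its singularities from numerical evidence. To our knowledge, the exact distribution for isotropic runs and finite tumbles has not been found in any dimension above one.

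Here we obtain it for all $d\ge2$, without assuming that the tumble time is exponential. The main results are:

- the density in any dimension, Eqs. (11) and (14);
- the closed form in 2D, Eqs. (20)–(24);
- the boundary and center laws, Eqs. (27)–(30).

Our starting point is the transform of [6], which is a standard tool for stochastic fixed point equations with beta weights [9]. Such equations with a product of two beta weights were studied by Dufresne [10]. What is new is that the transform still obeys a closed equation when pauses are inserted, and that this equation can be solved and inverted.

The paper is organized as follows. Section II defines the model and gives the general solution. Sections III and IV treat 2D and 3D. Section V derives the behavior near the boundary and the center, and Section VI concludes.

## II. Method outline

### A. Equation of motion

The position obeys

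$$\dot{\mathbf r}=-b\,\mathbf r+v\,\mathbf F(t).\tag{1}$$

A run lasts an exponential time of rate $\gamma_R$, during which $\mathbf F$ equals a uniformly chosen unit vector $\boldsymbol\omega$. A tumble lasts a random time $\tau\ge0$ with finite mean, during which $\mathbf F=0$. All durations and directions are independent.

We use units with $b=v=1$ and write $\alpha=\gamma_R/b$. By *exponential tumbles* we mean the model of [8], in which $\tau$ is exponential with rate $\beta=\gamma_T/b$.

The steady state is the distribution of $\mathbf X=\int_0^\infty e^{-s}\mathbf F(-s)\,ds$ with $\mathbf F$ stationary. It is isotropic and supported in the unit ball. Let $x=X_1$ and $R=|\mathbf X|$. We denote by $p(x)$ the density of $x$, by $P(r)$ the density of $\mathbf X$ per unit volume, and by $Q(r)$ the probability that $R>r$. Odd moments of $x$ vanish, and for even $n$

$$\langle x^n\rangle=m_n\langle R^n\rangle,\qquad m_n=\langle\omega_1^n\rangle=\frac{\Gamma(\frac{n+1}2)\Gamma(\frac d2)}{\sqrt\pi\,\Gamma(\frac{n+d}2)}.\tag{2}$$

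Let $\mathbf Y$ and $\mathbf Z$ be the positions at the start and at the end of a typical run. Integrating Eq. (1) over one run and one tumble gives

$$\mathbf Z=U\mathbf Y+(1-U)\boldsymbol\omega,\qquad \mathbf Y\overset{d}{=}e^{-\tau}\mathbf Z.\tag{3}$$

Here $U$ has density $\alpha U^{\alpha-1}$ on $(0,1)$, and the variables on each right side are independent.

A steady state average equals the mean integral over one run and tumble cycle, divided by the mean cycle length [11]. Since the run time is exponential, this reads

$$\langle f(\mathbf X)\rangle=\kappa\left[\frac{\langle f(\mathbf Z)\rangle}{\alpha}+\int_0^\infty\mathbb P(\tau>t)\,\langle f(e^{-t}\mathbf Z)\rangle\,dt\right],\qquad \kappa=\frac1{\alpha^{-1}+\langle\tau\rangle}.\tag{4}$$

### B. Renewal equation

Define

$$G(z)=\langle(1-zx)^{-\alpha}\rangle,\qquad C(z)=\langle(1-zY_1)^{-\alpha}\rangle,\qquad A(z)=\langle(1-zZ_1)^{-\alpha}\rangle,$$

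$$M(z)=\langle(1-z\omega_1)^{-1}\rangle={}_2F_1\!\left(\tfrac12,1;\tfrac d2;z^2\right),\qquad V=M-1.\tag{5}$$

These functions are even, and analytic in the plane cut along $(-\infty,-1]$ and $[1,\infty)$. A subscript $n$ denotes the coefficient of $z^n$, so that $G_n=(\alpha)_n\langle x^n\rangle/n!$. We write $\theta=z\,d/dz$.

The order $\alpha$ of the transform is chosen because of the elementary integral

$$\int_0^1\frac{\alpha U^{\alpha-1}\,dU}{[Ua+(1-U)a']^{\alpha+1}}=\frac1{a^\alpha a'}.$$

Take $a=1-zY_1$ and $a'=1-z\omega_1$ with $|z|<1$, and average. By Eq. (3), $\langle(1-zZ_1)^{-\alpha-1}\rangle=MC$. Since $(\theta+\alpha)(1-zy)^{-\alpha}=\alpha(1-zy)^{-\alpha-1}$, we obtain

$$(\theta+\alpha)A=\alpha MC.\tag{6}$$

Let $\phi_n=\langle e^{-n\tau}\rangle$. For $n\ge1$, Eqs. (3) and (4) give

$$C_n=\phi_nA_n,\qquad G_n=\kappa\left(\frac1\alpha+\frac{1-\phi_n}n\right)A_n.\tag{7}$$

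Equation (6) thus becomes $(n+\alpha-\alpha\phi_n)A_n=\alpha(VC)_n$. Eliminating $A_n$,

$$nG_n=\kappa\,(VC)_n,\qquad C_n=\frac{\psi_n}{1-\psi_n}(VC)_n,\qquad \psi_n=\frac{\alpha\phi_n}{n+\alpha}.\tag{8}$$

Now $\psi_n$ is the Laplace transform of the cycle length distribution. Hence $\psi_n/(1-\psi_n)=\int_0^\infty e^{-nt}h(t)\,dt$, where $h$ is the renewal density of the cycles. Explicitly, $h(t)$ is $\alpha$ times the probability of running at time $t$, given that a run ended at time $0$. In particular $0\le h\le\alpha$.

Summing Eq. (8) over $n$ and continuing analytically, we find throughout the cut plane

$$\theta G=\kappa VC,\tag{9}$$

$$C(z)=1+\int_0^\infty h(t)\,V(ze^{-t})\,C(ze^{-t})\,dt.\tag{10}$$

Iterating Eq. (10), with $t_0=0$, gives

$$\boxed{\,C(z)=1+\sum_{j\ge1}\int_{0<t_1<\dots<t_j}\ \prod_{i=1}^jh(t_i-t_{i-1})\,V(ze^{-t_i})\,dt_i\,}\tag{11}$$

The $j$-th term is bounded in modulus by

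$$\frac{[\alpha I(z)]^j}{j!},\qquad I(z)=\int_0^\infty|V(ze^{-t})|\,dt.\tag{12}$$

The remainder after $j$ iterations obeys the same bound, multiplied by the maximum of $|C|$ on the segment $[0,z]$. So the series converges to $C$ in the whole cut plane.

By Eq. (9), $G$ is given by the same series with the first factor $h(t_1)$ replaced by $\kappa$. Expanding a product of factors $1+V$, we can write this as

$$G(z)=\Big\langle\prod_iM(ze^{-T_i})\Big\rangle,$$

where the $T_i>0$ are the points of a stationary renewal process whose intervals are full cycles.

### C. Steady state distribution

Let $d\ge2$. The function $M$ tends to zero at infinity, and at $z=\pm1$ it diverges at most as an inverse square root. Thus $|V(z)|\le V_*(|z|)$, where $V_*(\rho)$ is $O(\rho^2)$ near $0$, is $O(|1-\rho|^{-1/2})$ near $1$, and is bounded elsewhere. It follows that $I(z)\le\text{const}\,[1+\ln(1+|z|)]$, uniformly in $\arg z$.

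This has two consequences. First, $C$ grows at most polynomially and $C(1)$ is finite. Second, by dominated convergence, Eq. (11) also holds on the two sides of each cut. We may therefore define

$$J(z)=\kappa\,\mathrm{Im}\,[V(z+i0)\,C(z+i0)],\qquad z>1.$$

Apply Cauchy's formula to the coefficients of $\theta G=\kappa VC$, and wrap the contour around the cuts. The bounds just stated justify this for all large $n$. For even $n$ the two cuts contribute equally, so $nG_n=\frac2\pi\int_1^\infty J(z)z^{-n-1}dz$. Since $n!/(\alpha)_n=nB(n,\alpha)$, with $B$ the beta function,

$$\langle x^n\rangle=\frac2\pi B(n,\alpha)\int_1^\infty J(z)\,z^{-n-1}dz.\tag{13}$$

We conclude that $p$, which is even, is given for $0<x<1$ by

$$\boxed{\,p(x)=\frac1{\pi x}\int_1^{1/x}(1-xz)^{\alpha-1}J(z)\,\frac{dz}z\,}\tag{14}$$

To prove this, note that $\int_0^{1/z}x^{n-1}(1-xz)^{\alpha-1}dx=B(n,\alpha)z^{-n}$. So the right side of Eq. (14) reproduces Eq. (13) for all even $n\ge n_0$, for some even $n_0$. Its difference from the true distribution, multiplied by $x^{n_0}$, is then a finite signed measure on $(0,1]$ that annihilates all polynomials in $x^2$. By the Weierstrass theorem this measure vanishes. There is no atom at $x=0$, because $\omega_1$, and hence $Z_1$, has a density.

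Equations (11) and (14) solve the problem. If the series is cut after $j=N$, Eq. (12) bounds the error in $p(x)$ by

$$\frac\kappa{\pi x}\int_1^{1/x}(1-xz)^{\alpha-1}|V(z+i0)|\frac{dz}z\ \times\sum_{j>N}\frac{[\alpha I(x^{-1}+i0)]^j}{j!}.\tag{15}$$

The full density follows from the usual Abel inversion, $P(r)=\pi^{-(d-1)/2}(-d/ds)^{(d-1)/2}\,p(\sqrt s)$ at $s=r^2$. Explicit versions for 2D and 3D are given below.

### D. Remarks

*Instantaneous tumbles.* For $\tau=0$ we have $h=\kappa=\alpha$, and the series sums to $G=\exp[-\alpha\langle\ln(1-z\omega_1)\rangle]$. This is the Cifarelli–Regazzini identity used in [5].

*Exponential tumbles.* Here $\kappa=\alpha\beta/(\alpha+\beta)$ and $h(t)=\kappa(1-e^{-(\alpha+\beta)t})$. Equation (7) gives $G_n=[1+n/(\alpha+\beta)]\,C_n$. The problem therefore reduces to two linear differential equations,

$$\theta G=\kappa VC,\qquad \theta C=2c\,(G-C),\qquad c=\frac{\alpha+\beta}2,\tag{16}$$

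with $G(0)=C(0)=1$.

In 1D, $V=z^2/(1-z^2)$, and Eq. (16) gives $G={}_2F_1(\frac\alpha2,\frac\beta2;c;z^2)$. Thus

$$\langle x^{2l}\rangle=\frac{(\frac12)_l(\frac\beta2)_l}{(c)_l(\frac{1+\alpha}2)_l},$$

which agrees with the characteristic function found in [8].

*Duality.* Equation (16) determines all Taylor coefficients and is symmetric in $\alpha$ and $\beta$. Hence $(\alpha)_n\langle x^n\rangle$ is symmetric too. Write $\mathbf X_{\alpha,\beta}$ for the position with run rate $\alpha$ and tumble rate $\beta$. For $\alpha<\beta$, and in every dimension, it follows that

$$\mathbf X_{\beta,\alpha}\overset d=\mathcal B\,\mathbf X_{\alpha,\beta},\tag{17}$$

where $\mathcal B$ is an independent $\mathrm{Beta}(\alpha,\beta-\alpha)$ variable, whose moments are $(\alpha)_n/(\beta)_n$.

*Partial distributions.* For exponential tumbles, the position of a tumbling particle is distributed as $\mathbf Y$. The relation between $G_n$ and $C_n$ shows that $\mathbf Y$ is distributed as $\mathbf X$ times an independent $\mathrm{Beta}(\alpha+\beta,1)$ variable. A particle running along $\boldsymbol\omega$ is at $U\mathbf Y+(1-U)\boldsymbol\omega$. So Eq. (14) also determines the joint distribution of position and active velocity.

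## III. 2D: exact steady state distribution

We take exponential tumbles. In 2D, $M=(1-z^2)^{-1/2}$. The substitution $z^2=4u/(1+u)^2$ maps the cut plane onto the disk $|u|<1$, and gives

$$V=\frac{2u}{1-u},\qquad \theta=\frac{2u(1+u)}{1-u}\frac d{du}.$$

With primes denoting $d/du$, the first of Eqs. (16) becomes $\kappa C=(1+u)G'$. The second then reads

$$u(1+u)^2G''+(1+u)[u+c(1-u)]G'-\frac{\alpha\beta}2(1-u)G=0.\tag{18}$$

Setting $G=(1+u)^\alpha H$, we obtain

$$u(1+u)H''+[c+(2\alpha+1-c)u]H'+\frac{\alpha^2}2H=0.\tag{19}$$

This is the hypergeometric equation in the variable $-u$. Its only solution that is analytic at $0$ with $H(0)=1$ is

$$\boxed{\,H(u)={}_2F_1(a_+,a_-;c;-u),\qquad a_\pm=\frac{3\alpha-\beta\pm\sqrt{(\alpha+\beta)^2-8\alpha\beta}}4\,}\tag{20}$$

The parameters $a_\pm$ are real or complex conjugate, with $a_++a_-=2\alpha-c$ and $a_+a_-=\alpha^2/2$.

This solvability has a known counterpart. For $z=ie^t$, Eq. (16) is equivalent to a Schrödinger equation for $e^{ct}C$ in the potential $\alpha\beta(1+e^{2t})^{-1/2}$. Ishkhanyan [12] showed that this potential is solvable by hypergeometric functions.

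On the upper side of the cut we have $z=\sec\varphi$ and $u=e^{2i\varphi}$, with $0<\varphi<\pi/2$. By Eq. (9), $J\,dz/z=d\Delta$, where

$$\Delta(\varphi)=(2\cos\varphi)^\alpha\,\mathrm{Im}\left[e^{i\alpha\varphi}\,{}_2F_1(a_+,a_-;c;-e^{2i\varphi})\right].$$

For all $\alpha,\beta>0$, the coordinate and radial distributions are therefore

$$p(x)=\frac1{\pi x}\int_0^{\arccos x}(1-x\sec\varphi)^{\alpha-1}\Delta'(\varphi)\,d\varphi,\tag{21}$$

$$Q(r)=\frac{2^{1-\alpha}\Gamma(\alpha)}{\sqrt\pi\,\Gamma(\alpha+\frac12)}\int_0^{\arccos r}K(r\sec\varphi)\,\Delta'(\varphi)\,d\varphi.\tag{22}$$

Here $K(y)=(1-y^2)^{\alpha-1/2}\,{}_2F_1(\frac\alpha2,\frac{\alpha+1}2;\alpha+\frac12;1-y^2)$, and $P=-Q'/(2\pi r)$. Equation (21) is Eq. (14), and Eq. (22) is derived in the Appendix.

The density also has a simple expansion. The generating function of the Gegenbauer polynomials [13] gives $H(u)=\sum_k\langle C^{(\alpha)}_{2k}(x)\rangle u^k$, with

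$$C^{(\alpha)}_{2k}(x)=(-1)^k\frac{(\alpha)_k}{k!}\,{}_2F_1(-k,k+\alpha;\tfrac12;x^2).$$

By Eq. (2), the angular average replaces $x^2$ by $R^2$ and the parameter $\frac12$ by $1$. Comparing with Eq. (20), we find

$$\langle F_k(R^2)\rangle=g_k\equiv\frac{(a_+)_k(a_-)_k}{(c)_k(\alpha)_k},\qquad F_k(s)={}_2F_1(-k,k+\alpha;1;s).$$

The $F_k$ are Jacobi polynomials. They are orthogonal on $[0,1]$ with weight $(1-s)^{\alpha-1}$ and squared norm $1/(2k+\alpha)$. Since $R^2$ has density $\pi P(\sqrt s)$,

$$\boxed{\,P(r)=\frac{(1-r^2)^{\alpha-1}}\pi\sum_{k=0}^\infty(2k+\alpha)\frac{(a_+)_k(a_-)_k}{(c)_k(\alpha)_k}\,F_k(r^2)\,}\tag{23}$$

As $g_k=O(k^{-\beta})$, the sum converges in the weighted mean square for $\beta>1$. It then has the correct polynomial moments, so it is the density. For $\beta\le1$ one uses Eq. (22).

For the moments, the Rodrigues formula $(1-s)^{\alpha-1}F_k=\frac1{k!}\partial_s^k[s^k(1-s)^{k+\alpha-1}]$ and integration by parts give

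$$\int_0^1s^l(1-s)^{\alpha-1}F_k(s)\,ds=\frac{(-l)_k}{k!}B(l+1,k+\alpha).$$

Expanding $s^l$ in the $F_k$ and averaging, we obtain for all rates

$$\langle R^{2l}\rangle=\frac{\Gamma(l+1)\Gamma(\alpha)}{\Gamma(l+\alpha+1)}\sum_{k\ge0}(2k+\alpha)\frac{(-l)_k(a_+)_k(a_-)_k}{k!\,(l+\alpha+1)_k(c)_k}.\tag{24}$$

For integer $l$ the sum stops at $k=l$. This solves the 2D steady state moment recursion of [8].

As $\beta\to\infty$, only the term $k=0$ survives in Eq. (23), and we recover the beta distribution of [4]. The series also terminates when one of $a_\pm$ is a negative integer $-m$, that is, when

$$\beta=3\alpha+2m+\frac{\alpha^2}m,\qquad m=1,2,\dots$$

On these curves the steady state is elementary. For example, $\alpha=1$ and $\beta=6$ give

$$P(r)=\frac{10-6r^2}{7\pi}.$$

Its moments $\langle x^2\rangle=3/14$ and $\langle x^4\rangle=11/112$ agree with the diagram laws of [8].

## IV. 3D: exact steady state distribution

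In 3D, $M=z^{-1}\operatorname{artanh}z$, so on the cut

$$V(z+i0)=\frac1{2z}\left[\ln\frac{z+1}{z-1}+i\pi\right]-1.\tag{25}$$

The Abel inversion is now a derivative, and

$$P(r)=-\frac1{2\pi^2r}\frac d{dr}\left[\frac1r\int_1^{1/r}(1-rz)^{\alpha-1}J(z)\,\frac{dz}z\right].\tag{26}$$

The function $J$ is given by the series (11) for any tumble time distribution. For exponential tumbles it can equally be obtained from Eq. (16).

For $\alpha=2$, integration by parts removes the integral, and $P(r)=\mathrm{Im}\,G(r^{-1}+i0)/(2\pi^2r^3)$. For $\alpha=1$, Eq. (14) gives $p(x)=\mathrm{Im}\,G(x^{-1}+i0)/(\pi x)$. If in addition $\tau=0$, this becomes

$$p(x)=\frac e\pi\cos\frac{\pi x}2\,(1-x)^{-(1-x)/2}(1+x)^{-(1+x)/2},$$

in agreement with [5].

## V. Behavior near the boundary and the center

Throughout this section $d\ge2$. We set $\Lambda=\kappa C(1)$, which is finite and is given by Eq. (11). The symbol $\simeq$ means that the ratio tends to one.

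### A. Scaling law of the moments

For any tumble time distribution with finite mean,

$$\langle R^n\rangle\simeq\Lambda\,\Gamma(\alpha)\,n^{-\alpha},\qquad \langle x^{2l}\rangle\simeq\frac{\Lambda\,\Gamma(\alpha)\Gamma(\frac d2)}{2^\alpha\sqrt\pi}\,l^{-\alpha-\frac{d-1}2},\tag{27}$$

$$Q(r)\simeq\frac\Lambda\alpha(1-r)^\alpha\qquad(r\to1).\tag{28}$$

The exponent of $\langle x^{2l}\rangle$ is the one observed numerically in [8].

To prove these, take all indices even and put

$$\epsilon_n=\frac{(VC)_n}{m_n}=\sum_{k<n}C_k\frac{m_{n-k}}{m_n}.$$

Recall that $C_k\ge0$, that $\sum_kC_k=C(1)$, and that $m_n\simeq\Gamma(\frac d2)\pi^{-1/2}(n/2)^{-(d-1)/2}$. The terms with $k\le n/2$ therefore sum to $C(1)+o(1)$, by dominated convergence.

For $k>n/2$, Eq. (8) and $h\le\alpha$ give $C_k\le\alpha\,\epsilon_km_k/k$. Since $m_k/m_n$ is bounded in this range, these terms contribute at most

$$\text{const}\times\Big(\max_{k<n}\epsilon_k\Big)\,\frac1n\sum_{j<n/2}m_j=o(1)\,\max_{k<n}\epsilon_k.$$

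Hence $\epsilon_n$ is bounded, and then $\epsilon_n\to C(1)$.

Equations (2) and (8) give $\langle R^n\rangle=\kappa B(n,\alpha)\epsilon_n$, which yields Eq. (27). By monotonicity in $n$, the first relation extends to real $n$. Equation (28) then follows from Karamata's Tauberian theorem [14], applied to the variable $-\ln R$.

### B. Singularities of the density

For exponential tumbles we can control the density pointwise. Let $\Omega$ be the area of the unit sphere, and let $P_Y$ and $P_Z$ be the densities of $\mathbf Y$ and $\mathbf Z$. Then $P$ is continuous for $0<r<1$, and

$$P(r)\simeq\frac\Lambda\Omega(1-r)^{\alpha-1}\qquad(r\to1).\tag{29}$$

As $r\to0$,

$$P(r)\simeq\begin{cases}\dfrac\kappa\Omega\,\langle|\mathbf Z|^{-\beta}\rangle\,r^{\beta-d},&\beta<d,\\[2mm] \kappa P_Z(0)\ln(1/r),&\beta=d,\\[1mm] \dfrac{\beta(\alpha+\beta-d)}{(\alpha+\beta)(\beta-d)}P_Z(0),&\beta>d.\end{cases}\tag{30}$$

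All the amplitudes are finite and positive.

The derivation alternates between a tumble and a run. From Eqs. (3) and (4),

$$P=\frac{\beta P_Z+\alpha P_Y}{\alpha+\beta},\qquad P_Y(r)=\beta r^{\beta-d}\int_r^1s^{d-1-\beta}P_Z(s)\,ds.\tag{31}$$

In particular $P_Y(r)\le(\beta/\Omega)\,r^{-d}\,\mathbb P(|\mathbf Z|>r)$. By Eqs. (4) and (28), this probability is $O((1-r)^\alpha)$. So the function $q(y)=P_Y(y)(1-y^2)^{-\alpha}$ is integrable over the ball, and is $O(y^{-d})$ on all of it.

Next consider one run from $\mathbf y$ to $\mathbf r$. Single run kernels of this kind were used for instantaneous tumbles in [15]. Draw the chord through the two points. It ends at $\boldsymbol\omega$, and $\mathbf r$ divides it into two lengths: $\ell_+$ towards $\boldsymbol\omega$ and $\ell_-$ towards $\mathbf y$. With $\rho=|\mathbf r-\mathbf y|$, elementary geometry gives

$$U=\frac{\ell_+}{\ell_++\rho},\qquad 1-\boldsymbol\omega\cdot\mathbf y=\tfrac12(\ell_++\rho)(\ell_++\ell_-),$$

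$$1-r^2=\ell_+\ell_-,\qquad 1-y^2=(\ell_++\rho)(\ell_--\rho).$$

The map $(U,\boldsymbol\omega)\mapsto\mathbf r$ has Jacobian $(1-U)^{d-1}(1-\boldsymbol\omega\cdot\mathbf y)$. Therefore

$$\frac{P_Z(r)}{(1-r^2)^{\alpha-1}}=\int N(\mathbf r,\mathbf y)\,q(y)\,d^dy,\qquad N=\frac{2\alpha}\Omega\left(1-\frac\rho{\ell_-}\right)^{\alpha}\frac{\ell_-}{\ell_++\ell_-}\left(\frac{\ell_++\rho}\rho\right)^{d-1}.\tag{32}$$

The kernel satisfies $0<N\le(2^d\alpha/\Omega)\,\rho^{1-d}$. It is continuous in $\mathbf r\ne\mathbf y$ up to the boundary. Since $q$ is integrable, and bounded away from the origin, the integral is continuous for $0<r\le1$.

*Boundary.* At $r=1$ we have $\ell_+=0$, and $N(1-y^2)^{-\alpha}=(2\alpha/\Omega)[2(1-\mathbf r\cdot\mathbf y)]^{-\alpha}$. The integral in Eq. (32) thus equals $2^{1-\alpha}\alpha C(1)/\Omega$. Together with $P_Y=O((1-r)^\alpha)$ and Eq. (31), this proves Eq. (29).

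*Center.* We use two estimates as $r\to0$.

1. If $P_Y=O(r^{-\sigma})$ with $1<\sigma\le d$, then $P_Z=O(r^{1-\sigma})$. This follows by splitting Eq. (32) at $y=r/2$ and using the bound on $N$; for $\sigma=d$, the inner part uses the integrability of $q$. If instead $\sigma<1$, then $P_Z$ is continuous and positive at $0$.
2. If $P_Z=O(r^{-\sigma})$ with $\sigma\ge0$, then Eq. (31) gives $P_Y=O(r^{-\sigma'})$ for every $\sigma'>\max(\sigma,d-\beta)$.

Start from $P_Y=O(r^{-d})$ and apply the two estimates in turn. Each round gains almost one power of $r$. After finitely many rounds, $P_Y=O(r^{-\sigma})$ for every $\sigma>\max(0,d-\beta)$.

One more use of the first estimate shows that $P_Z$ is continuous at $0$ if $\beta>d-1$. Otherwise $P_Z=O(r^{\beta+1-d-\varepsilon})$ for every $\varepsilon>0$. For $\beta<d$, the integral in Eq. (31) therefore converges as $r\to0$, and $P_Z=o(r^{\beta-d})$. For $\beta\ge d$, the behavior of the integral is set by $P_Z(0)$. This proves Eq. (30).

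Integrating $P$ over the other $d-1$ coordinates gives the behavior of $p$. Near the boundary it scales as $(1-|x|)^{\alpha+(d-3)/2}$. At the center it diverges as $|x|^{\beta-1}$ for $\beta<1$, diverges logarithmically for $\beta=1$, and is finite for $\beta>1$. This confirms the picture suggested in [8].

The density in space has a different threshold. It diverges at the center for all $\beta\le d$, so for $1<\beta\le d$ it has a singular peak although $p$ is finite there.

In 2D the amplitudes have closed forms. From $\kappa C=(1+u)G'$ at $u=1$,

$$\Lambda=2^\alpha\,[\alpha H(1)+2H'(1)].\tag{33}$$

For $\beta<2$, the Appendix gives

$$P(r)\simeq\frac{\Gamma(\alpha)\,\Gamma(c)\,\Gamma(1-\frac\beta2)}{\pi\,\Gamma(a_+)\Gamma(a_-)\Gamma(\frac\beta2)}\,r^{\beta-2}\qquad(r\to0).\tag{34}$$

## VI. Conclusion

A finite tumble time replaces the Poisson process behind the Cifarelli–Regazzini identity by a renewal process. This gives the exact steady state in every dimension $d\ge2$, for any tumble time distribution with finite mean. It extends the solution of [5] beyond instantaneous tumbles, and the solution of [8] beyond one dimension.

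The boundary exponent is set by the run rate alone. For exponential tumbles, the central singularity is set by the tumble rate and the dimension, and the 2D problem is solved by one hypergeometric function.

Some questions remain. In 3D our solution is a convergent series, and we have not reduced it to classical special functions. Equation (6) relies on exponential run times and independent run directions. We have also not treated the relaxation towards the steady state.

## Appendix: The 2D radial distribution and central amplitude

*Equation (22).* Termwise integration and Gauss's summation theorem give

$$\int_0^1y^{n-1}K(y)\,dy=\frac{\Gamma(\alpha+\frac12)\,\Gamma(\frac n2)^2}{2\,\Gamma(\frac{n+\alpha}2)\Gamma(\frac{n+\alpha+1}2)}.$$

For $d=2$, the duplication formula gives

$$\frac{B(n,\alpha)}{n\,m_n}=\frac{\sqrt\pi\,\Gamma(\alpha)\,\Gamma(\frac n2)^2}{2^{\alpha+1}\,\Gamma(\frac{n+\alpha}2)\Gamma(\frac{n+\alpha+1}2)}.$$

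Insert these in Eq. (13), and use $\int_0^1r^{n-1}Q\,dr=\langle x^n\rangle/(nm_n)$. We find that $Q(r)$ and

$$\frac{2^{1-\alpha}\Gamma(\alpha)}{\sqrt\pi\,\Gamma(\alpha+\frac12)}\int_1^{1/r}K(rz)J(z)\frac{dz}z$$

have the same integrals against $r^{n-1}$ for all large even $n$. They are equal by the argument used for Eq. (14). This holds for any tumble time distribution, and $J\,dz/z=d\Delta$ gives Eq. (22).

*Equation (34).* For large $\mathrm{Re}\,l$, the expansion of $s^l$ in the $F_k$ converges uniformly on $[0,1]$. Indeed, its coefficients are $O(k^{-2\,\mathrm{Re}\,l-1})$, while the $F_k$ grow at most polynomially in $k$. So Eq. (24) also holds for such noninteger $l$.

Let $\beta<2$. Including the prefactor, the $k$-th term of Eq. (24) is

$$\frac{2\,\Gamma(l+1)\Gamma(\alpha)\Gamma(c)}{\Gamma(-l)\Gamma(a_+)\Gamma(a_-)}\,k^{-2l-\beta-1}\,[1+O(1/k)].$$

By this estimate and Eq. (30), both sides of Eq. (24) are analytic for $\mathrm{Re}\,l>-\beta/2$, so they agree there.

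As $l\downarrow-\beta/2$, the sum of $k^{-2l-\beta-1}$ diverges as $1/(2l+\beta)$. On the other hand, $P\simeq P_0\,r^{\beta-2}$ implies $\langle R^{2l}\rangle\simeq2\pi P_0/(2l+\beta)$. Equating the two coefficients gives Eq. (34).
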